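\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{The optimal stable range for Lusztig $q$-analogues\\ of types $B$, $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

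\begin{abstract}
Let $\lambda,\mu$ be partitions, viewed as dominant weights of a symplectic or orthogonal Lie algebra $\g$ of rank $n$. Lecouvey proved that the coefficient of $q^k$ in the Lusztig $q$-analogue $K^{\g}_{\lambda,\mu}(q)$ is independent of $n$ once $n\ge 2k+\ell(\mu)$. We find the optimal stable range for each pair $(\lambda,\mu)$. In types $B$ and $C$, when $\delta=|\lambda|-|\mu|$ is positive and even, the difference between the limit and $K^{\g}_{\lambda,\mu}(q)$ lies coefficientwise between $0$ and $q^{2n}E$, for an explicit series $E$ independent of $n$. It involves exactly the same powers of $q$ as $q^{2n}E$ as soon as $n\ge\max(\ell(\lambda),\ell(\mu))+\delta/2-1$. The other orthogonal cases are governed by a similar series multiplied by $q^n$. The proofs rest on an expansion of $K^{\g}_{\lambda,\mu}(q)$ in powers of $q^n$ and on two monotonicity properties in the rank.
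\end{abstract}

\section{Introduction}

Let $\g$ be one of the Lie algebras $\so_{2n+1}$, $\spp_{2n}$, $\so_{2n}$, with Weyl group $W$, positive roots $R^+$ and half sum of positive roots $\rho$. Define $\mathcal P_q$ by $\prod_{\alpha\in R^+}(1-qe^\alpha)^{-1}=\sum_\beta\mathcal P_q(\beta)e^\beta$. For dominant weights $\lambda,\mu$, Lusztig \cite{Lu} introduced the polynomial
\[
K^{\g}_{\lambda,\mu}(q)=\sum_{w\in W}\det(w)\,\mathcal P_q\big(w(\lambda+\rho)-\mu-\rho\big)=\sum_{k\ge0}K^{\g,k}_{\lambda,\mu}\,q^k .
\]
Its coefficients are nonnegative and add up to the multiplicity of the weight $\mu$ in the irreducible module $V(\lambda)$. They are the jumps of the Brylinski--Kostant filtration of this weight space \cite{Bry}.

Now fix two partitions $\lambda,\mu$ and let $n$ vary. Throughout the paper we write
\[
m=\ell(\lambda),\qquad a=\ell(\mu),\qquad n_0=\max(m,a),\qquad \delta=|\lambda|-|\mu| ,
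\]
where $\ell$ is the number of nonzero parts. Lecouvey \cite[Theorem 4.3.1]{Le} proved that $K^{\g,k}_{\lambda,\mu}$ is independent of $n$ for $n\ge2k+a$. This defines limit series $K^{\spp}_{\lambda,\mu}(q)$ and $K^{\so}_{\lambda,\mu}(q)$, the second being common to types $B$ and $D$. We call a coefficient \emph{stable} in rank $n$ if it equals its limit.

For $\mu=\emptyset$, stabilization goes back to Hanlon \cite{Ha}. In that case Lecouvey and Lenart \cite{LL} gave a combinatorial rule in type $C$, from which they deduced that the coefficients grow with $n$, and Jang and Kwon \cite{JK} gave a rule in the orthogonal types. For general $\mu$, Choi, Kim and Lee \cite{CKL} and Gerber, Ion, Lecouvey and Lenart \cite{GILL} identified several families of $q$-analogues with one-dimensional sums. We know of no earlier improvement of the range $n\ge 2k+a$ for general $\mu$.

We determine the optimal range for each pair $(\lambda,\mu)$ (Theorem \ref{main}). Suppose that $\delta$ is positive and even and that $\g=\spp_{2n}$. We construct an explicit Laurent series $E$, independent of $n$, such that
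\begin{equation}\label{intro}
0\ \le\ K^{\spp}_{\lambda,\mu}(q)-K^{\spp_{2n}}_{\lambda,\mu}(q)\ \le\ q^{2n}E\qquad\text{for all }n\ge n_0 ,
\end{equation}
coefficient by coefficient. For $n\ge n_0+\delta/2-1$ we prove that
\begin{center}
\emph{$K^{\spp_{2n},k}_{\lambda,\mu}$ is stable if and only if $q^{k-2n}$ does not occur in $E$.}
\end{center}
The same holds for $\so_{2n+1}$ with another series. For $\so_{2n+1}$ with $\delta$ odd, and for $\so_{2n}$, we find the first unstable degree in the same way; it generally grows like $n$ instead of $2n$. As a consequence (Corollary \ref{lengths}), $K^{\g,k}_{\lambda,\mu}$ is stable whenever
\begin{align*}
k&\le 2n+1-m-a &&\text{for $\spp_{2n}$, and for $\so_{2n+1}$ with $\delta$ even},\\
2k&<N-m-a &&\text{for $\so_N$ in the other cases}.
\end{align*}
For fixed $\lambda,\mu$, these ranges of degrees are asymptotically four times and twice that of \cite{Le}.

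Two restrictions should be noted. First, the equivalence above can fail when $n<n_0+\delta/2-1$ (Example \ref{small}), although \eqref{intro} remains true. Second, in type $D$ we always assume $n>n_0$, and we prove that our bound is attained only for large $n$.

The proof has two parts. We first write the Morris-type recurrence used in \cite{Le} in terms of Jing's operators \cite{Ji}. A Littlewood identity of Warnaar \cite{Wa} then expands $K^{\g}_{\lambda,\mu}(q)$ in powers of $q^n$. The existence of such an expansion, and the product form of its constant term, are closely related to Rains' results on lifted and virtual Koornwinder polynomials \cite[\S7]{Ra}. We give a direct proof because we need the next term explicitly. This settles the question for large $n$. To control all ranks, we prove that the coefficients increase with $n$, and that their increments, divided by $q^{2n}$, increase as well. Here we use Broer's vanishing theorem \cite{Br} and the two fundamental theorems of invariant theory.

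Section 2 collects the background, and Section 3 contains the expansion in powers of $q^n$. The monotonicity properties are proved in Section 4. In Section 5 we deduce the main theorem, give explicit ranges, and translate the result in terms of the Brylinski--Kostant filtration.

\section{Background}

\subsection{Lusztig $q$-analogues}

The positive roots are the $\varepsilon_i\pm\varepsilon_j$ with $i<j$, together with the $\varepsilon_i$ in type $B$ and the $2\varepsilon_i$ in type $C$. We put $x_i=e^{\varepsilon_i}$. A rank $n$ is \emph{admissible} if $n\ge n_0$ in types $B,C$, and if $n>n_0$ in type $D$. All ranks are assumed admissible. If $s^{\g}_\lambda$ is the character of $V(\lambda)$, Weyl's formula gives
\begin{equation}\label{CT}
K^{\g}_{\lambda,\mu}(q)=[x^\mu]\ s^{\g}_\lambda\prod_{\alpha\in R^+}\frac{1-e^{-\alpha}}{1-qe^{-\alpha}} .
\end{equation}
We write $K_{\nu,\mu}(q)$ for the Kostka--Foulkes polynomials of type $A$. We write $\lambda\succeq\mu$ if $\lambda_1+\dots+\lambda_i\ge\mu_1+\dots+\mu_i$ for all $i$. For Laurent series in $q$, inequalities are meant coefficientwise and $\ord$ is the lowest exponent, with $\ord0=+\infty$.

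\begin{lemma}\label{levi}
We have $K^{\g}_{\lambda,\mu}(q)=0$ unless $\lambda\succeq\mu$. If $\lambda_1+\dots+\lambda_i=\mu_1+\dots+\mu_i$ for some $i\le n_0$, then
\[
K^{\g}_{\lambda,\mu}(q)=K_{(\lambda_1,\dots,\lambda_i),(\mu_1,\dots,\mu_i)}(q)\,K^{\g'}_{(\lambda_{i+1},\dots),(\mu_{i+1},\dots)}(q),
\]
where $\g'$ has the type of $\g$ and rank $n-i$.
\end{lemma}

\begin{proof}
The sum of the first $i$ coordinates is nonnegative on $R^+$, and it vanishes exactly on the roots of $\mathfrak{gl}_i\oplus\g'$. On $w(\lambda+\rho)-(\lambda+\rho)$ it is zero for $w$ in the Weyl group of this subalgebra, and negative otherwise. Both assertions follow from the definition of $K^{\g}_{\lambda,\mu}(q)$.
\end{proof}

In particular $K^{\g}_{\lambda,\mu}(q)=K_{\lambda,\mu}(q)$ when $\delta=0$. In types $C$ and $D$ the polynomial vanishes when $\delta$ is odd.

\subsection{Symmetric functions}

We use the notation of \cite{Ma} for symmetric functions in an alphabet $Y$, with coefficients in $\mathbb Q(q)$, completed by degree. Rational functions are expanded as Laurent series in $q$. Square brackets denote plethysm, and $\Omega=\sum_jh_j$. For $b\ge0$, Jing's operator is
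\[
H_bf=[z^b]\ \Omega[zY]\,f[Y-(1-q)/z].
\]
It raises the degree by $b$, and at $q=1$ it is multiplication by $h_b$. Put $H_\mu=H_{\mu_1}\cdots H_{\mu_a}$. We need the following facts \cite{Ji,Ga}:
\begin{equation}\label{jing}
H_\mu1=Q'_\mu=\sum_\nu K_{\nu,\mu}(q)s_\nu,\qquad H_bs_\eta=\sum_\zeta q^{|\eta/\zeta|}s_{(b+|\eta/\zeta|,\,\zeta)} .
\end{equation}
In the last sum $\eta/\zeta$ is a horizontal strip, and $s_{(j,\zeta)}$ is a Jacobi--Trudi determinant. For $j\ge1$, this determinant is $0$ or $\pm s_\tau$ with $\ell(\tau)=\ell(\zeta)+1$.

Set $t=q^{-1}$ and $W_\kappa=\sum_\nu K_{\nu,\kappa}(t)s_{\nu'}$. Then
\begin{equation}\label{eigen}
H_0W_\kappa=q^{\ell(\kappa)}W_\kappa .
\end{equation}
This is the eigenvalue equation for modified Macdonald polynomials \cite[Theorem 1.2]{GHT}, with one parameter equal to zero and $Y$ replaced by $-Y$.

Let $\mathsf r_j(z)=\sum_i\genfrac[]{0pt}{}{j}{i}_tz^i$. Let $m_i$ be the multiplicity of $i$ in $\kappa$, and $o(\kappa)$ the number of odd parts. Warnaar's identity \cite[Theorem 1.1]{Wa} for Hall--Littlewood functions reads
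\begin{equation}\label{war}
\sum_\kappa\alpha^{o(\kappa)}\prod_{i\text{ odd}}\mathsf r_{m_i}(\beta/\alpha)\prod_{i\text{ even}}\mathsf r_{m_i}(\alpha\beta)\,P_\kappa(y;t)=\prod_i\frac{(1+\alpha y_i)(1+\beta y_i)}{1-y_i^2}\prod_{i<j}\frac{1-ty_iy_j}{1-y_iy_j}.
\end{equation}
Moreover $\mathsf r_j(-t)=(t;t)_j/(t^2;t^2)_{\lfloor j/2\rfloor}$. The value $\mathsf r_j(-1)$ is the same for $j$ even, and is zero for $j$ odd.

Finally, put $(\psi,\bar\psi)=(e_2,h_2)$ in type $C$ and $(\psi,\bar\psi)=(h_2,e_2)$ in types $B,D$. Put $\epsilon=1$ in type $B$ and $\epsilon=0$ otherwise, and let $x=\sum_ix_i$, $\bar x=\sum_ix_i^{-1}$. Littlewood's Cauchy identity (see \cite{KT}) gives, in every admissible rank,
\begin{equation}\label{cauchy}
s^{\g}_\lambda=\big\langle\,\Omega[(x+\bar x+\epsilon)Y-\psi],\ s_\lambda\big\rangle .
\end{equation}

\subsection{Invariants of the classical groups}\label{diagrams}

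Let $V$ be a complex vector space of dimension $N$ with a nondegenerate symmetric or alternating form. Let $G$ be its isometry group, $G^\circ$ the identity component and $\g$ the Lie algebra.

A \emph{diagram} in the variables $u_1,\dots,u_d$ is a formal product of traces $\tr X^{2j}$ ($j\ge1$) and of \emph{arcs} $\langle u_s,X^ku_{s'}\rangle$ ($s<s'$, $k\ge0$), in which each variable occurs once. Let $\U^d$ be the vector space with the diagrams as a basis, graded by the degree in $X$. The symmetric group permutes the variables, arcs being reversed with the usual sign. Each $f\in\U^d$ defines a $G$-invariant polynomial $f_V$ on $\g\times V^d$, multilinear in the vectors. After polarization in $X$, the fundamental theorems \cite{We,GW} say the following.
\begin{itemize}
\item Every such invariant is of the form $f_V$.
\item The kernel of $f\mapsto f_V$ is spanned by the following elements. Take a multilinear expression in $u_1,\dots,u_d$ and auxiliary variables which is a product of pairings and of one Gram determinant of size $N+1$ (orthogonal case) or one Pfaffian of size $N+2$ (symplectic case). Then contract the auxiliary variables two by two with copies of $X$.
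\end{itemize}
In particular $f\mapsto f_V$ is injective in a given degree when $N$ is large.

Fix a plane $\Pi$ with a form of the same kind, and an element $J$ of its Lie algebra with eigenvalues $\pm1$. Let $f^h$ be obtained from $f$ by replacing each $\tr X^{2j}$ by $\tr X^{2j}+2h^{2j}$. The value of $f_{V\oplus\Pi}$ at $X\oplus hJ$ and at vectors of $V$ is $(f^h)_V$. We denote by $\partial f$ the coefficient of $h^2$ in $f^h$. More generally, if some variables are specialized to fixed vectors of $\Pi$, the value is given by an element of some $\U^{d'}[h]$ that does not depend on $V$.

An \emph{$i$-form} is an element $\phi\in\U^{d+i}$ which is alternating in its last $i$ variables, and in which no two of these are joined by an arc of degree $0$. The last condition is automatic in the orthogonal case. Let $\iota=1$ in the orthogonal case and $\iota=2$ in the symplectic case, and let $\gamma$ be the $2$-form $\langle\cdot,X^\iota\cdot\rangle$. We call $\phi$ \emph{pure} if $\phi=\gamma^b\wedge\phi_0$, where no two alternating variables of $\phi_0$ are joined by an arc of degree $\iota$. Every $i$-form is a sum of pure ones. This decomposition commutes with permutations of the first $d$ variables.

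\begin{lemma}\label{split}
Let $\phi=\gamma^b\wedge\phi_0$ be pure. Evaluate $\gamma\wedge\phi$ on $V\oplus\Pi$ at $X\oplus hJ$, with two alternating variables in $\Pi$ and all other variables in $V$. The result is $(b+1)h^\iota\,\gamma_\Pi\wedge\phi_V+O(h^{\iota+2})$, where $\gamma_\Pi=\langle\cdot,J^\iota\cdot\rangle\ne0$.
\end{lemma}

\begin{proof}
The two variables in $\Pi$ must be joined to each other. By antisymmetry the arc has degree $\iota$, $\iota+2$, and so on. The arcs of degree $\iota$ come from the factor $(\gamma+h^\iota\gamma_\Pi)^{b+1}$, and the traces change by $O(h^2)$.
\end{proof}

\section{Expansion in powers of $q^n$}

\subsection{An operator formula}

Define
\[
\Phi=\Omega\Big[\frac{\psi+q\bar\psi}{1-q^2}\Big],\qquad F=\Omega[-\psi]\,\Phi=\Omega\Big[\frac{q\bar\psi+q^2\psi}{1-q^2}\Big],\qquad \Xi=\Omega[\epsilon Y]\,\Phi^{-1}.
\]
The Schur coefficients of $F$ lie in $\mathbb N[[q]]$, and $F$ is the same in types $B$ and $D$.

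\begin{proposition}\label{operator}
We have $K^{\g}_{\lambda,\mu}(q)=\langle F\cdot H_\mu H_0^{\,n-a}\,\Xi,\ s_\lambda\rangle$.
\end{proposition}

\begin{proof}
Complete $\mu$ by zeros. Iterating the definition of $H_b$ gives
\[
H_{\mu_1}\cdots H_{\mu_n}f=[x^\mu]\prod_{i<j}\frac{1-x_j/x_i}{1-qx_j/x_i}\ \Omega[xY]\,f[Y-(1-q)\bar x].
\]
The argument of $\Omega$ in $\Phi$ is $\frac{p_1^2}{2(1-q)}\mp\frac{p_2}{2(1+q)}$, with the upper sign in type $C$. Replacing $Y$ by $Y-(1-q)\bar x$ adds $-\bar xY+(1-q)\bar\psi[\bar x]$ to it. Hence
\[
\Xi[Y-(1-q)\bar x]=\Phi^{-1}\,\Omega[(\bar x+\epsilon)Y]\ \Omega\big[-(1-q)(\bar\psi[\bar x]+\epsilon\bar x)\big].
\]
Now $\bar\psi[\bar x]+\epsilon\bar x$ is the sum of the $e^{-\alpha}$ over the positive roots not of the form $\varepsilon_i-\varepsilon_j$. Therefore
\[
F\cdot H_{\mu_1}\cdots H_{\mu_n}\Xi=[x^\mu]\ \Omega[(x+\bar x+\epsilon)Y-\psi]\prod_{\alpha\in R^+}\frac{1-e^{-\alpha}}{1-qe^{-\alpha}},
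\]
and we conclude by \eqref{CT} and \eqref{cauchy}.
\end{proof}

\begin{lemma}\label{coeffs}
We have $\Xi=\sum_\kappa g_\kappa W_\kappa$, where
\[
g_\kappa=\frac{t^{(|\kappa|+\sigma\,o(\kappa))/2}}{\prod_i(t^2;t^2)_{\lfloor m_i/2\rfloor}}
\]
and $\sigma=0,1,-1$ in types $C,D,B$ respectively. The sum is over the $\kappa$ for which $m_i$ is even for all $i$ (type $C$), for all odd $i$ (type $D$), or for all even $i$ (type $B$).
\end{lemma}

\begin{proof}
Apply the involution $\omega$ and substitute $Y=(1-t)Z$. Then $W_\kappa$ becomes $\prod_i(t;t)_{m_i}P_\kappa(Z;t)$, and $\Xi$ becomes
\[
\Omega\big[t(1-t)\psi[Z]\big]\prod_i\Big(\frac{1+z_i}{1+tz_i}\Big)^{\epsilon}.
\]
With $y_i=t^{1/2}z_i$, this is the right side of \eqref{war} for $(\alpha,\beta)=(1,-1)$ in type $C$, $(t^{1/2},-t^{1/2})$ in type $D$, and $(t^{-1/2},-t^{1/2})$ in type $B$. The values of $\mathsf r_j(-1)$ and $\mathsf r_j(-t)$ give the result.
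\end{proof}

Put $\Xi_r=\sum_{\ell(\kappa)=r}g_\kappa W_\kappa$. Then $\Xi_0=1$, and all terms of $\Xi_r$ have degree at least $r$. In type $B$ these degrees are congruent to $r$ modulo $2$. In type $C$, $\Xi_r=0$ for odd $r$. By \eqref{eigen} we obtain the following expansion.

\begin{theorem}\label{expansion}
In every admissible rank,
\begin{equation}\label{exp}
K^{\g}_{\lambda,\mu}(q)=\sum_{r=0}^{\delta}q^{(n-a)r}\,\langle F\cdot H_\mu\Xi_r,\ s_\lambda\rangle .
\end{equation}
In types $B$ and $C$ only the terms with $r\equiv\delta \pmod 2$ occur. The limit series are the terms $r=0$: for $\mathfrak k=\spp$ or $\so$,
\[
K^{\mathfrak k}_{\lambda,\mu}(q)=\langle F\,Q'_\mu,s_\lambda\rangle=\sum_{\nu,\tau}c^\lambda_{\nu,\tau}\,K_{\nu,\mu}(q)\,K^{\mathfrak k}_{\tau,\emptyset}(q).
\]
\end{theorem}

\subsection{The first correction}

From now on we assume $\lambda\succeq\mu$ and $\delta>0$. There are four cases $T$. The cases $C$, $B$, $D$ are the three types with $\delta$ even, and $B'$ is type $B$ with $\delta$ odd. Define
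\begin{align*}
\Theta^C&=\frac{q^2}{1-q^2}\sum_\nu q^{-\nu_1}s_{\nu'}, &\Theta^{B'}&=\sum_{j\ge0}q^{-j}e_{2j+1},\\
\Theta^B&=\frac{q^2}{1-q^2}\sum_\nu q^{-\lfloor\nu_1/2\rfloor-\lfloor\nu_2/2\rfloor}s_{\nu'}, &\Theta^D&=\sum_{j\ge1}q^{-j}e_{2j},
\end{align*}
where $\nu=(\nu_1,\nu_2)$ runs over the nonempty partitions of even size with at most two parts. Let $r_T=2$ for $T=C,B$ and $r_T=1$ for $T=B',D$. We set
\begin{equation}\label{defE}
E^T=q^{-ar_T}\,\langle F\cdot H_\mu\Theta^T,\ s_\lambda\rangle,\qquad\theta^T=\ord E^T .
\end{equation}
Thus $E^T$ is a rational function of $q$, computed in finitely many steps from \eqref{jing} and the Littlewood--Richardson rule.

\begin{lemma}\label{first}
In \eqref{exp}, the term $r=r_T$ is $-q^{2n}E^T$ for $T=C,B$, and $q^nE^T$ for $T=B',D$.
\end{lemma}

\begin{proof}
Since $W_{(j)}=e_j$, Lemma \ref{coeffs} gives $\Xi_1=\Theta^{B'}$ in type $B$ and $\Xi_1=\Theta^D$ in type $D$. Next, $W_{(i,j)}=\sum_{u=0}^jt^us_{(i+u,j-u)'}$. Let $\nu=(j+u,j-u)$. In type $C$ only $\kappa=(j,j)$ contributes to the coefficient of $s_{\nu'}$ in $\Xi_2$, which is $t^{\nu_1}/(1-t^2)$. In type $B$ the partitions with two distinct odd parts also contribute, and the coefficient is
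\[
\frac{t^{2\lfloor j/2\rfloor+u}}{1-t^2}+\sum_{\substack{0<u'\le u\\ j-u'\text{ odd}}}t^{j-1+u-u'}=\frac{t^{\lfloor\nu_1/2\rfloor+\lfloor\nu_2/2\rfloor}}{1-t^2}.
\]
So $\Xi_2=-\Theta^T$ in both types.
\end{proof}

\begin{lemma}\label{nonzero}
The series $E^C$, $E^B$ and $E^{B'}$ are nonzero. The series $E^D$ is zero if and only if $\lambda_1+\dots+\lambda_{m-1}=\mu_1+\dots+\mu_{m-1}$. In that case $K^{\so_{2n}}_{\lambda,\mu}(q)=K^{\so_{2n-1}}_{\lambda,\mu}(q)$.
\end{lemma}

\begin{proof}
As $q\to1$, the component of degree $2j$ of $F$ is equivalent to $p_1^{2j}/(j!\,(1-q^2)^j)$. So the most singular term of $E^T$ at $q=1$ comes from the component of lowest degree of $\Theta^T$. Up to a nonzero factor it is $\langle p_1^\delta h_\mu,s_\lambda\rangle$ for $T\ne D$, and $\langle e_2p_1^{\delta-2}h_\mu,s_\lambda\rangle$ for $T=D$.

The first number is positive, since $\lambda\succeq\mu$ implies that $\lambda$ dominates $(\mu,1^\delta)$. Suppose $\lambda_1+\dots+\lambda_{m-1}>\mu_1+\dots+\mu_{m-1}$. Removing one box from each of the last two rows of $\lambda$ leaves a partition $\succeq\mu$, so the second number is positive too.

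Suppose now that the two sums are equal. By Lemma \ref{levi}, it suffices to compare the two polynomials when $\lambda$ is a row. Specialize $Y$ to one variable $y$. By \eqref{jing}, $H_b$ becomes $f(y)\mapsto y^bf(qy)$. In type $D$ we have $\Xi(y)=(y^2;q^2)_\infty$, and in type $B$ the even part of $\Xi(y)$ is $(q^2y^2;q^2)_\infty$. Proposition \ref{operator} now gives $K^{\so_{2n}}_{\lambda,\mu}=K^{\so_{2n-1}}_{\lambda,\mu}$. Comparing the expansions \eqref{exp} shows that $E^D=0$.
\end{proof}

\section{Growth of the coefficients with the rank}

\subsection{A space of covariants}

We keep the notation of \S\ref{diagrams}. For a basis $v=(v_1,\dots,v_a)$ of an isotropic subspace of $V$, put
\[
v^\mu=\bigotimes_j\,(v_1\wedge\dots\wedge v_{\mu'_j})\in V^{\otimes|\mu|}.
\]
These tensors form the cone of highest weight vectors of $V(\mu)$. Here $V(\mu)$ is realized as the space of traceless tensors in the image of a Young symmetrizer \cite{We,GW}.

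Let $P\subset G^\circ$ be the stabilizer of a line $\C v^\mu$, with Levi factor $L$ and Lie algebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$. The algebra $A=\C[\mathfrak l]^L$ is a polynomial ring. It is generated by the invariants of the general linear factors and by the elementary symmetric functions $c_1,\dots,c_{n-a}$ of the squared eigenvalues on the remaining factor. In type $D$ one replaces $c_{n-a}$ by its square root, the Pfaffian. Let $A_+$ be the augmentation ideal.

Let $\cL$ be the line bundle on $G^\circ/P$ with sections $V(\mu)^*$, and put $\Gamma=H^0(G^\circ\times_P\mathfrak p,\cL)$. This is a graded module over $A$ and over $\C[\g]$. Its elements are functions of the pairs $(X,v)$ such that $Xv^\mu\in\C v^\mu$. The next proposition is a standard consequence of Broer's work, in which generation in degree zero also appears \cite{Br}.

\begin{proposition}\label{geom}
\begin{enumerate}
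\item $\Gamma$ is free over $A$. The quotient $\Gamma/A_+\Gamma$ is the space of restrictions to nilpotent $X$, and $V(\xi)^*$ occurs in it with graded multiplicity $K^{\g}_{\xi,\mu}(q)$.
\item The map $\C[\g]\otimes V(\mu)^*\to\Gamma$ is onto. Its kernel $\mathcal K$ is generated over $\C[\g]$ by submodules of type $V(\xi)^*$ with $\xi<\mu$ in the dominance order of $\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Kostant \cite{Ko}, the generators of $A$ form a regular sequence on $G^\circ\times_P\mathfrak p$. They cut out the reduced variety $\mathcal Z=G^\circ\times_P(\mathcal N_{\mathfrak l}+\mathfrak u)$, where $\mathcal N_{\mathfrak l}$ is the nilpotent cone. This cone is normal with rational singularities \cite{He}. So $\cL$ has the same cohomology on $\mathcal Z$ as on the cotangent bundle of the full flag variety. By \cite[Theorem 2.4]{Br} the higher cohomology vanishes, and the graded multiplicities in $H^0$ are then the $K^{\g}_{\xi,\mu}(q)$ \cite{Bry,Br}.

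Remove the equations of $\mathcal Z$ one at a time. By the long exact sequences and the graded Nakayama lemma, the higher cohomology still vanishes at each step. It follows that the generators of $A$ form a regular sequence on $\Gamma$, with quotient $H^0(\mathcal Z,\cL)$. This proves 1.

Since the higher cohomology vanishes, the Koszul resolution of $G^\circ\times_P\mathfrak p$ in $\g\times G^\circ/P$ gives \cite[Theorems 5.1.2 and 5.4.1]{Wey}
\[
\Tor_i^{\C[\g]}(\Gamma,\C)\simeq\bigoplus_jH^j\big(G^\circ/P,\ \textstyle\bigwedge^{i+j}T^*\otimes\cL\big).
\]
By Bott's theorem, a constituent $V(\xi)^*$ of the summand of index $j$ satisfies $\xi+\rho=w(\mu+\rho-\beta)$. Here $\beta$ is a sum of $i+j$ distinct positive roots which are not roots of $L$. As $\rho-\beta$ is a weight of $V(\rho)$, we get $\xi\le\mu$. Equality forces $w$ to lie in the Weyl group of $L$ and $\beta=\rho-w^{-1}\rho$, hence $i+j=0$. By 1, all constituents of $\Gamma$ satisfy $\xi\ge\mu$. So $\Tor_0=V(\mu)^*$, and $\Tor_1$ involves only weights $\xi<\mu$.
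\end{proof}

Put $d=|\lambda|+|\mu|$ and $\U=\U^d$. Let $\Y_V$ be the set of triples $(X,v,w)$, where $v,w$ are bases of isotropic subspaces of dimensions $a,m$, and $X\in\g$ satisfies $Xv^\mu\in\C v^\mu$. Let $\widetilde M_V$ be the space of functions
\[
(X,v,w)\longmapsto f(X;v^\mu\otimes w^\lambda)
\]
on $\Y_V$, where $f$ is a $G^\circ$-invariant polynomial on $\g\times V^{\otimes d}$, linear in the second argument. Let $M_V$ be the space of their restrictions to nilpotent $X$.

By Proposition \ref{geom} and complete reducibility, $\widetilde M_V=(\Gamma\otimes V(\lambda)^*)^{G^\circ}$. The module $V(\lambda)$ is self-dual in admissible rank. Hence
\begin{center}
\emph{$\widetilde M_V$ is free over $A$, and $M_V=\widetilde M_V/A_+\widetilde M_V$ has Hilbert series $K^{\g}_{\lambda,\mu}(q)$.}
\end{center}
We denote by a superscript $+$ or $-$ the parts on which $G$ acts trivially or by the determinant. Only $+$ occurs in cases $C$ and $B$, and only $-$ occurs in case $B'$. In case $D$ we write $K^{\so_{2n}}_{\lambda,\mu}=K_n^++K_n^-$ accordingly.

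\subsection{First differences}

\begin{proposition}\label{mono}
If $\delta$ is even, then
\[
K^{\spp_{2n}}_{\lambda,\mu}\le K^{\spp_{2n+2}}_{\lambda,\mu},\qquad K^{\so_{2n-1}}_{\lambda,\mu}\le K_n^+\le K^{\so_{2n+1}}_{\lambda,\mu},\qquad qK_n^-\le K_{n+1}^- .
\]
If $\delta$ is odd, then $qK^{\so_{2n+1}}_{\lambda,\mu}\le K^{\so_{2n+3}}_{\lambda,\mu}$.
\end{proposition}

\begin{proof}
Let $V'\subset V$ be a nondegenerate subspace. Extending $X$ by zero embeds $\Y_{V'}$ in $\Y_V$, and $f_V$ restricts to $f_{V'}$ for $f\in\U$. By the first fundamental theorem, the restriction maps $\widetilde M^+_V\to\widetilde M^+_{V'}$ and $M^+_V\to M^+_{V'}$ are onto. This proves the inequalities for the parts $+$.

Now let $V$ be orthogonal and $f\in\widetilde M^-_{V\oplus\Pi}$. For $(X,v,w)\in\Y_V$ with $X$ nilpotent, take the coefficient of $h$ in $f(X\oplus hJ,v,w)$. This defines a map $\widetilde M^-_{V\oplus\Pi}\to M_V^-$ of degree $-1$. The elements of $A_+$ are $O(h^2)$ at $X\oplus hJ$. This includes the Pfaffian in type $D$, which vanishes there because $n>a$. So the map factors through $M^-_{V\oplus\Pi}$.

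The space $M_V^-$ is spanned by the values of pure $N$-forms $\phi\in\U^{d+N}$ on a volume element. By Lemma \ref{split}, the value of $\gamma\wedge\phi$ on a volume element of $V\oplus\Pi$ is sent to a nonzero multiple of that of $\phi$. So the map is onto.
\end{proof}

\subsection{The relations in a given rank}

In the rest of this section we are in case $C$ or $B$. Thus $\delta$ is even, and $V$ is symplectic or orthogonal of odd dimension. Let $\J_N$ be the kernel of the surjection $\U\to\widetilde M_V$, where $N=\dim V$, and let $\J_\infty=\bigcap_N\J_N$.

Consider $i$-forms $\phi\in\U^{|\mu|+l+i}$ and $\chi\in\U^{|\lambda|+l+i}$. Each has three groups of variables: outer, middle ($l$ of them) and alternating. Contract the middle variables of $\phi$ with those of $\chi$, and pair their alternating parts by the form induced on $\bigwedge^iV$. Closed cycles produce traces, including $\tr X^0=\dim V$. Replacing $\tr X^0$ by a parameter $z$ gives an element $[\phi,\chi]_z\in\U$, polynomial in $z$. On a space of dimension $z$, its value is the contraction of $\phi_V$ with $\chi_V$.

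We call $\phi$ \emph{small} if the $S_l$-module that it generates, by permutation of the middle variables, involves only partitions $\xi\not\succeq\mu$. By the branching rule for symmetric groups, smallness persists when some middle variables are specialized to vectors of $\Pi$.

In the symplectic case, for an $i$-form $\phi\in\U^{d+i}$ with $i$ even, let $\Pf(\phi)\in\U$ be the contraction of its alternating part with the $(i/2)$-th divided power of the symplectic bivector. By the definition of an $i$-form, no factor $\tr X^0$ arises.

The \emph{basic relations} of dimension $N$ are:
\begin{itemize}
\item in the orthogonal case, the $[\phi,\chi]_N$ with $i>N$, and the $[\phi,\chi]_N$ with $i=N$ and $\phi$ small;
\item in the symplectic case, the $\Pf(\phi)$ with $i>N$.
\end{itemize}

\begin{lemma}\label{span}
The basic relations belong to $\J_N$, and they span it modulo $\J_\infty$.
\end{lemma}

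\begin{proof}
If $i>N$, then $\phi_V=0$. Let $\phi$ be small, with $i=0$ or $i=\dim V$. We claim that $\phi_V(X;v^\mu,\cdot)=0$ on $\Y_V$. By density we may take $X$ regular semisimple. The centralizer of $X$ in $G^\circ$ is then a maximal torus of $P$. So $\phi_V(X;v^\mu,\cdot)$ is a vector of weight $\mu$ in a sum of Schur modules $S_\xi V$ with $\xi\not\succeq\mu$, possibly twisted by the determinant. These modules do not have the weight $\mu$, which proves the claim. Hence the basic relations lie in $\J_N$.

The claim also shows that $[\phi,\chi]_N\in\J_\infty$ when $\phi$ is small and $i=0$. Indeed, fix $V$. For every large $z$ of the right parity, $[\phi,\chi]_z$ lies in $\J_z$ and so vanishes on $\Y_V$. Being polynomial in $z$, it vanishes on $\Y_V$ for all $z$.

Now let $f\in\J_N$. Write $f_V=f'+f''$ along a $G$-stable decomposition
\[
(V^{\otimes d})^*=\big(V(\mu)\otimes V(\lambda)\big)^*\oplus\mathrm{Ann},
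\]
where $\mathrm{Ann}$ is the annihilator of $V(\mu)\otimes V(\lambda)$. This annihilator is the sum of the images of two kinds of equivariant maps. The first kind is multiplication by a pairing of two variables belonging both to $v^\mu$ or both to $w^\lambda$. The second is composition with $1-\mathsf y$, where $\mathsf y$ is one of the two idempotent Young symmetrizers. These maps make sense in every dimension, and their images always vanish on $v^\mu\otimes w^\lambda$. By complete reducibility and the first fundamental theorem, $f''$ is the value of an element of $\J_\infty$.

The component $f'$ lies in $(\mathcal K\otimes V(\lambda)^*)^G$. By Proposition \ref{geom}, $\mathcal K$ is generated by irreducible $G$-modules, each a summand of some $S_\xi V\otimes\bigwedge^iV$ with $\xi\not\succeq\mu$. Here $i=0$, or $i=N$ in the orthogonal case. Taking invariants is exact, so $f'$ is the value of a sum of elements $[\phi,\chi]_N$ with $\phi$ small and $i$ as above.

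It remains to treat the $f$ with $f_V=0$, which are described by the second fundamental theorem. In the symplectic case they are spanned by elements $\Pf(\phi)$ with $i=N+2$. In the orthogonal case they are spanned by elements $[\phi,\chi]_N$ with $i=N+1$. To see this, let $\phi$ be the antisymmetrization of the diagram that remains when the Gram determinant is removed. Its alternating variables are the rows of the determinant, and its middle variables are the columns together with the variables of $w^\lambda$. Then take for $\chi$ the product of the determinant and of $|\lambda|$ arcs of degree $0$.
\end{proof}

\begin{lemma}\label{lift}
We have $\J_N\subset\partial\J_{N+2}+\J_\infty$.
\end{lemma}

\begin{proof}
We show that every basic relation $f$ of a given degree lies in $\partial\J_{N+2}$. We may assume that the forms defining $f$ are pure and homogeneous.

\emph{Symplectic case.} Let $f=\Pf(\phi)$. Then $\hat f=\Pf(\gamma\wedge\phi)$ is a basic relation of dimension $N+2$. Evaluate it on $V\oplus\Pi$ at $X\oplus hJ$, with $V$ large and the outer variables in $V$. Either two alternating indices lie in $\Pi$, or none does. By Lemma \ref{split},
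\[
\partial\hat f=\mathrm{const}\cdot f+\Pf(\gamma\wedge\partial\phi),\qquad\mathrm{const}\ne0 .
\]
The last term is a basic relation of dimension $N$ with $i$ replaced by $i+2$. In a given degree $i$ is bounded, since every arc between two alternating variables has positive degree. We conclude by decreasing induction on $i$.

\emph{Orthogonal case.} Let $f=[\phi,\chi]_N$. Then $\hat f=[\gamma\wedge\phi,\gamma\wedge\chi]_{N+2}$ is a basic relation of dimension $N+2$. Take $V$ of large odd dimension $z$. Evaluate $[\gamma\wedge\phi,\gamma\wedge\chi]_{z+2}$ on $V\oplus\Pi$ at $X\oplus hJ$, with the outer variables in $V$. Split the contraction according to the set $S$ of middle indices in $\Pi$ and the number $e\in\{0,1,2\}$ of alternating indices in $\Pi$. We obtain
\begin{equation}\label{colour}
\big([\gamma\wedge\phi,\gamma\wedge\chi]_{z+2}\big)^h=\sum[\phi',\chi']_z .
\end{equation}
Here $\phi',\chi'$ come from $\gamma\wedge\phi,\gamma\wedge\chi$ by specializing these indices to dual basis vectors of $\Pi^{\otimes S}\otimes\bigwedge^e\Pi$. They are $(i+2-e)$-forms with $l-|S|$ middle variables and coefficients in $\C[h]$. They do not depend on $z$, and $\phi'$ is small if $\phi$ is.

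For large $z$, \eqref{colour} is an identity in $\U[h]$. Both sides are polynomial in $z$, so we may put $z=N$. Take the coefficient of $h^2$. By Lemma \ref{split} applied to $\phi$ and to $\chi$, the term with $S=\emptyset$ and $e=2$ gives a nonzero multiple of $f$. Every other term is a sum of basic relations of dimension $N$, having either a smaller $l$, or the same $l$ and a larger $i$. For fixed $l$ and fixed degree, $i$ is bounded as before. We conclude by induction on $l$ and, for fixed $l$, by decreasing induction on $i$.
\end{proof}

\subsection{Second differences}

Write $K_n$, $M_n$, $\widetilde M_n$, $A_n$ for $K^{\g}_{\lambda,\mu}(q)$, $M_V$, $\widetilde M_V$, $A$ in rank $n$.

\begin{theorem}\label{second}
In cases $C$ and $B$, for all $n\ge n_0$,
\[
K_{n+2}-K_{n+1}\ \ge\ q^2\,(K_{n+1}-K_n)\ \ge\ 0 .
\]
\end{theorem}

\begin{proof}
Let $\widetilde I_n$ and $I_n$ be the kernels of the surjections $\widetilde M_{n+1}\to\widetilde M_n$ and $M_{n+1}\to M_n$. The Hilbert series of $I_n$ is $K_{n+1}-K_n$. Restriction identifies $A_n$ with $A_{n+1}/(c_{n+1-a})$. So $\widetilde M_{n+1}/c_{n+1-a}\widetilde M_{n+1}\to\widetilde M_n$ is a surjection of free graded $A_n$-modules, and it splits. Hence
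\begin{equation}\label{quot}
I_n=\widetilde I_n\big/\big(c_{n+1-a}\widetilde M_{n+1}+(A_{n+1})_+\widetilde I_n\big).
\end{equation}

For $f\in\widetilde I_{n+1}$, let $Df$ be the coefficient of $h^2$ in $f(X\oplus hJ,v,w)$, where $(X,v,w)$ is a point of rank $n+1$ with $X$ nilpotent. This operation is induced by $\partial$. So $D$ is a map $\widetilde I_{n+1}\to M_{n+1}$ of degree $-2$.

The element $X\oplus hJ$ has only one pair of nonzero eigenvalues, and $n+2-a\ge2$. Thus $c_{n+2-a}$ vanishes on it. The elements of $(A_{n+2})_+$ and those of $\widetilde I_{n+1}$ are both $O(h^2)$ there, so their products are $O(h^4)$. By \eqref{quot} for $n+1$, the map $D$ factors through $I_{n+1}$.

Let $N$ be the dimension of $V$ in rank $n$. Then $\J_{N+2}$ maps onto $\widetilde I_{n+1}$. By \eqref{quot}, $\J_N$ maps onto $I_n$, while $\J_\infty$ maps to zero in $M_{n+1}$. Lemma \ref{lift} therefore shows that $D(I_{n+1})\supset I_n$. Comparing dimensions in each degree proves the theorem.
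\end{proof}

\section{Stabilization of the coefficients $K^{\g,k}_{\lambda,\mu}$}

\subsection{The optimal range}

\begin{theorem}\label{main}
Let $\lambda\succeq\mu$ and $\delta>0$, and let $E^T$, $\theta^T$ be as in \eqref{defE}.
\begin{enumerate}
\item Suppose $\delta$ is even, and let $(\g,\mathfrak k,T)$ be $(\spp_{2n},\spp,C)$ or $(\so_{2n+1},\so,B)$. For all $n\ge n_0$,
\[
0\le K^{\mathfrak k}_{\lambda,\mu}(q)-K^{\g}_{\lambda,\mu}(q)\le q^{2n}E^T .
\]
For $n\ge n_0+\delta/2-1$, the coefficient $K^{\g,k}_{\lambda,\mu}$ is stable if and only if $q^{k-2n}$ does not occur in $E^T$. In particular the first unstable degree is then $2n+\theta^T$.
\item Suppose $\delta$ is odd, so that $K^{\so}_{\lambda,\mu}(q)=0$. For all $n\ge n_0$,
\[
0\le K^{\so_{2n+1}}_{\lambda,\mu}(q)\le q^nE^{B'} .
\]
For $n\ge n_0+(\delta-1)/2$, the first unstable degree is $n+\theta^{B'}$.
\item Suppose $\delta$ is even. For all $n>n_0$,
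\[
-q^{2n-2}E^B\le K^{\so_{2n}}_{\lambda,\mu}(q)-K^{\so}_{\lambda,\mu}(q)\le q^nE^D .
\]
For large $n$, the first unstable degree is $\min(n+\theta^D,\,2n-2+\theta^B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Put $\Delta_n=q^{-2n}(K_{n+1}-K_n)$. By Theorem \ref{second}, $0\le\Delta_n\le\Delta_{n+1}$. By Theorem \ref{expansion} and Lemma \ref{first},
\begin{equation}\label{delta}
\Delta_n=\sum_{j=0}^{\delta/2-1}q^{2nj}\,b_j,\qquad b_0=(1-q^2)E^T,
\end{equation}
with Laurent series $b_j$ independent of $n$. So $\Delta_n$ increases to $b_0$, and
\[
0\le K^{\mathfrak k}_{\lambda,\mu}-K_n=\sum_{j\ge n}q^{2j}\Delta_j\le\frac{q^{2n}b_0}{1-q^2}=q^{2n}E^T .
\]

Now keep only the exponents of one parity in all these series, without changing notation. Put $n_1=n_0+\delta/2-1$ and $\theta=\ord\Delta_{n_1}$. By monotonicity, $\ord\Delta_n\ge\theta$ for $n_0\le n\le n_1$. By \eqref{delta}, the sequence $(\Delta_n)$ satisfies the linear recurrence with characteristic polynomial $\prod_{j<\delta/2}(u-q^{2j})$. This polynomial is monic of degree $\delta/2$, with coefficients in $\mathbb Z[q^2]$. Hence $\ord\Delta_n\ge\theta$ for all $n\ge n_0$.

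By monotonicity again, $\ord\Delta_n=\theta=\ord b_0$ for $n\ge n_1$. For such $n$, both $\sum_{j\ge n}q^{2j}\Delta_j$ and $q^{2n}b_0/(1-q^2)$ involve exactly the exponents $2j+\theta$ with $j\ge n$. (Both are zero if $\theta=+\infty$.) This proves the equivalence. Finally $\theta^T$ is finite by Lemma \ref{nonzero}.

2. By Proposition \ref{mono}, the sequence $q^{-n}K^{\so_{2n+1}}_{\lambda,\mu}$ is increasing. By Theorem \ref{expansion} it has the form $\sum_{j=0}^{(\delta-1)/2}q^{2nj}b_j$, with $b_0=E^{B'}\neq0$. The same argument applies, with a recurrence of order $(\delta+1)/2$.

3. We have $K^{\so_{2n}}_{\lambda,\mu}-K^{\so}_{\lambda,\mu}=K_n^--(K^{\so}_{\lambda,\mu}-K_n^+)$. By Proposition \ref{mono} and part 1,
\[
0\le K^{\so}_{\lambda,\mu}-K_n^+\le K^{\so}_{\lambda,\mu}-K^{\so_{2n-1}}_{\lambda,\mu}\le q^{2n-2}E^B .
\]
Theorem \ref{expansion} then shows that $q^{-n}K_n^-$ tends to $E^D$. This sequence is increasing by Proposition \ref{mono}, so $0\le K_n^-\le q^nE^D$. The two inequalities follow.

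If $E^D\ne0$, then \eqref{exp} shows that the first unstable degree is $n+\theta^D$ for large $n$. If $E^D=0$, Lemma \ref{nonzero} reduces the assertion to part 1 in rank $n-1$.
\end{proof}

\noindent\textbf{Remark.} In each case, all degrees below the stated first unstable degree are stable in \emph{every} admissible rank. Thus neither the slope in $n$ nor the constant can be improved, for any pair $(\lambda,\mu)$.

\subsection{Explicit ranges}

\begin{corollary}\label{lengths}
Let $\lambda,\mu$ be arbitrary partitions and let $n$ be admissible. The coefficient $K^{\g,k}_{\lambda,\mu}$ is stable if
\begin{enumerate}
\item $k\le2n+1-m-a$, when $\g=\spp_{2n}$, or when $\g=\so_{2n+1}$ and $\delta$ is even;
\item $2k<N-m-a$, when $\g=\so_N$, in the remaining cases.
\end{enumerate}
These are the optimal ranges of Theorem \ref{main} for $\lambda=(\mu,1^j)$ in cases $C$, $B'$, $D$, and for $\lambda=(\mu,2^j)$ with $j$ even and all parts of $\mu$ at least $2$ in case $B$.
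\end{corollary}

\begin{proof}
By Lemma \ref{levi} and the comment after it, we may assume that we are in one of the four cases $T$. Put $r=r_T$ and
\[
\val\Big(\sum_\tau b_\tau s_\tau\Big)=\min_\tau\Big(\ord b_\tau+\frac r2\,\ell(\tau)\Big).
\]
Multiplication by $F$ does not decrease $\val$. For $b\ge1$, the operator $H_b$ increases it by at least $r/2$. Indeed, in \eqref{jing} the term $\zeta=\eta$ has one more row than $\eta$. Every other term has at least $\ell(\eta)$ rows and a factor $q$.

By inspection, $\val\Theta^T$ equals $2,2,\frac12,0$ for $T=C,B,B',D$. Hence
\begin{equation}\label{bound}
\theta^T\ge\val\Theta^T-\frac r2\,(m+a).
\end{equation}
The two ranges now follow from Theorem \ref{main}. In type $D$ we also use $2n-m-a>0$.

For the last assertion, Lemma \ref{levi} reduces us to $\mu=\emptyset$. Then $E^T\ge\langle\Theta^T,s_\lambda\rangle$, so equality holds in \eqref{bound} for the stated $\lambda$.
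\end{proof}

\noindent\textbf{Remark.} Since $m\le n$, and $m<n$ in type $D$, Corollary \ref{lengths} contains the range $n\ge2k+a$ of \cite{Le} in all admissible ranks. In its first case it gives the range $n\ge k+a-1$, uniformly in $\lambda$.

\begin{example}\label{small}
The condition on $n$ in the equivalence of Theorem \ref{main}(1) cannot be weakened in general. Take $\lambda=(2^4)$ and $\mu=(1^4)$ in type $C$, so that $n_0+\delta/2-1=5$. We use $\val$ with $r=2$.

Let $\eta$ have at most two columns. Modulo terms of higher valuation, $F\equiv1$ and
\[
H_1s_\eta\equiv s_{(1,\eta)}+q\,s_{(2,\eta^-)} .
\]
The first term vanishes if $\eta_1=2$. The second is present only if the last part of $\eta$ is $1$, and $\eta^-$ is $\eta$ without that part. All signs are positive. So the term $q^{-2}s_{(1^4)}$ of $\Theta^C$ contributes $q^2s_{(2^4)}$ to $H_1^4\Theta^C$ without cancellation, and $\theta^C=-6$.

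For $n=4$ we get $2n+\theta^C=2$. However, the component of degree $4$ of $F$ is $q^2(s_{(4)}+s_{(2,2)})$ modulo $q^3$, and $Q'_\mu\equiv s_{(1^4)}$ modulo $q$. Hence $K^{\spp,2}_{\lambda,\mu}=0$, and the coefficient of $q^2$ is already stable in rank $4$.
\end{example}

For the generalized exponents of type $C$, the constant has a closed form.

\begin{proposition}
Let $\mu=\emptyset$ and let $|\lambda|>0$ be even. Then $\theta^C=2-2m+\sum_i\lceil\lambda_i/2\rceil$.
\end{proposition}

\begin{proof}
Put $u(\tau)=\sum_i\lceil\tau_i/2\rceil$, and write $F=\Omega[qh_2]\,F'$. The first factor is $\sum q^{|\nu|/2}s_\nu$, summed over the $\nu$ with even parts. For even $j$, the component of degree $j$ of $F'$ is divisible by $q^j$ and contains $q^je_j$. Hence $\ord\langle F,s_\tau\rangle=u(\tau)$ when $|\tau|$ is even (compare \cite[\S7]{LL}).

It follows that $\theta^C$ is the minimum of $2-\ell(\eta)+u(\tau)$ over the pairs with $c^\lambda_{\eta,\tau}\ne0$, where $\eta$ is nonempty, of even size, with at most two columns. For such a pair $\ell(\eta)\le m$ and $\tau_i\ge\lambda_i-2$, so $u(\tau)\ge u(\lambda)-m$. This gives the lower bound.

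For equality, take $\tau_i=\max(\lambda_i-2,0)$. If $|\tau|$ is odd, increase its first odd part by one, which does not change $u(\tau)$. Let $\eta$ be the decreasing rearrangement of the row lengths of $\lambda/\tau$. Then $\ell(\eta)=m$. Moreover $c^\lambda_{\eta,\tau}\ne0$, since a skew Schur function contains the Schur function indexed by its sorted row lengths \cite{Mc}.
\end{proof}

\noindent\textbf{Remark.} For general $\mu$, a formula for $\theta^T$ must involve the Kostka--Foulkes polynomials. Let $\lambda=(\alpha,2)$, where $\alpha\succeq\mu$ has the same size and length as $\mu$ and $\alpha_a\ge2$. Lemma \ref{levi} then gives $\theta^C=\ord K_{\alpha,\mu}(q)+1-2a$.

\subsection{The Brylinski--Kostant filtration}

Let $e$ be the sum of the simple root vectors of $\g$, and let $J^k_e$ be the kernel of $e^{k+1}$ on the weight space $V(\lambda)_\mu$. By \cite{Bry,Br}, $\dim J^k_e=\sum_{j\le k}K^{\g,j}_{\lambda,\mu}$. In types $B$ and $C$, all the deviations from the limit have the same sign. Theorem \ref{main} therefore gives the following sharp form of the stabilization theorem of \cite[\S4.4]{Le}.

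\begin{corollary}
In each of the cases $T=C,B,B'$, the dimension of $J^k_e$ equals its limit whenever $n\ge n_0$ and $k<r_Tn+\theta^T$. For $n\ge n_0+\lceil\delta/2\rceil-1$, the condition $k<r_Tn+\theta^T$ is also necessary. In case $D$, the dimension equals its limit whenever $n>n_0$ and $k<\min(n+\theta^D,2n-2+\theta^B)$, and for large $n$ this bound on $k$ cannot be increased.
\end{corollary}

\end{document}
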